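\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bq}{\mathbf{q}}
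\newcommand{\A}{\mathsf{A}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\QHilb}{\mathsf{Q}^{\mathrm{Hilb}}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Big quantum cohomology of Hilbert schemes of elliptic surfaces]{Big quantum cohomology of Hilbert schemes of points on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an elliptic surface, possibly with multiple fibers. We evaluate the genus $0$ Gromov-Witten invariants of the Hilbert scheme $S^{[n]}$ in fiber classes, with two arbitrary insertions and any number of Chern character insertions. The answer is a closed formula in Nakajima operators. It determines the big quantum cohomology ring in fiber classes, and in all curve classes if $p_g(S)>0$. We deduce that every genus $0$ series with at least three insertions is a meromorphic quasi-Jacobi form of index $0$. Oberdieck and Pixton proved these statements for quantum multiplication by divisors on surfaces with a section.
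\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
The cohomology of the Hilbert schemes of points $S^{[n]}$ on a smooth complex projective surface $S$ is a Fock space for a Heisenberg algebra \cite{Nak}. As a ring, $H^{\ast}(S^{[n]})$ is generated by the K\"unneth components $\ch_j(\alpha)$ of the Chern character of the universal subscheme \cite{LQW}. One would like to describe the quantum product in the same terms.

For the equivariant cohomology of $(\BC^2)^{[n]}$ this was done by Okounkov and Pandharipande \cite{OkP}, and there multiplication by one divisor determines the ring. Oberdieck and Pixton \cite{OP} treated elliptic surfaces $S \to \Sigma$ with a section. For curves in the fibers of $S^{[n]} \to \mathrm{Sym}^n(\Sigma)$ they found a formula for the $2$-point invariants, and hence for quantum multiplication by divisors. They also showed that the matrix entries of these multiplication operators are quasi-Jacobi forms. In general, however, divisors do not generate the cohomology of the Hilbert scheme of a projective surface. Here we compute the rest of the ring.

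\subsection{Main results}
By an \emph{elliptic surface} we mean a smooth complex projective surface $S$ with a relatively minimal genus one fibration $\pi : S \to \Sigma$. We do not ask for a section, and multiple fibers are allowed. Let $f$ be the class of a fiber. A curve class $\beta + kA$ on $S^{[n]}$ (see Section~\ref{subsec:GW}) is \emph{vertical} if $\beta \cdot f = 0$. Consider the series
\begin{equation} \label{series}
\langle \lambda_1, \ldots, \lambda_N \rangle
= \sum_{\beta \cdot f = 0} \sum_{k \in \BZ} q^{\beta} (-p)^k \langle \lambda_1, \ldots, \lambda_N \rangle^{S^{[n]}}_{0,\beta+kA},
\qquad q^{df} = q^d,
\end{equation}
and let $\ast_{\pi}$ be the quantum product defined by the case $N=3$.

Our main formula, Theorem~\ref{thm:main}, evaluates all the series
\[ \big\langle \lambda, \mu, \ch_{j_1}(\alpha_1), \ldots, \ch_{j_N}(\alpha_N) \big\rangle, \qquad N \geq 0, \]
for all $n$ and all elliptic surfaces. It is written in Nakajima operators, and there is no mirror map or recursion left to solve. The formula of \cite{OP} is the case where $N=0$ and $S$ has a section. The case $N=1$ gives the operators of quantum multiplication by all $\ch_j(\alpha)$ (Corollary~\ref{cor:mult}). We also solve the quantum differential equation in closed form (Theorem~\ref{thm:QDE}). These formulas determine the genus $0$ theory:

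\begin{thm} \label{thm:ring}
Let $S$ be an elliptic surface and $n \geq 1$. The classes $\ch_j(\alpha)$ generate the ring $(H^{\ast}(S^{[n]}), \ast_{\pi})$. All series \eqref{series} are determined by Theorem~\ref{thm:main} and the WDVV equations. If $p_g(S)>0$, the genus $0$ invariants of $S^{[n]}$ in non-vertical classes vanish, so this gives the entire big quantum cohomology.
\end{thm}

The next result extends \cite[Thm.~1.1]{OP} from $3$-point series with a divisor insertion to arbitrary insertions.

\begin{thm} \label{thm:Jacobi}
Let $S$ be an elliptic surface, let $N \geq 3$, and let $\lambda_1, \ldots, \lambda_N \in H^{\ast}(S^{[n]})$. Then $\langle \lambda_1, \ldots, \lambda_N \rangle$ is a meromorphic quasi-Jacobi form of index $0$ whose poles lie at torsion points. Its level divides the least common multiple of the multiplicities of the fibers.
\end{thm}

More precisely, the series lie in the ring $\CR_n$ of Section~\ref{subsec:Jacobi}. As in \cite{OP}, sums of forms of different weights are allowed.

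Two cases are not covered. We do not compute the invariants of non-vertical classes when $p_g(S)=0$. We also do not treat the equivariant theory of $E \times \BC$, since our proof uses $f^2=0$.

\subsection{Strategy of the proof}
The proof in \cite{OP} passes to stable maps to $S \times \p^1$ and to double ramification cycles. We work with ideal sheaves on $S \times \p^1$ throughout.
\begin{enumerate}
\item[(a)] We show that the Nakajima operators supported on a fiber act on tautological classes by a single residue.
\item[(b)] Nesterov's wall-crossing implies that the fundamental solution of the quantum differential equation is the negative factor in the Birkhoff factorization of a vertex with descendents.
\item[(c)] The vertex is an integral over nested Hilbert schemes. By theorems of Gholampour-Thomas and Carlsson-Okounkov it involves only the operators in (a), and we can sum it.
\item[(d)] By Lagrange inversion, the logarithm of the sum is a residue of a rational function of one variable $w$. Moving the contour to $w=0$ and $w=\infty$ performs the Birkhoff factorization.
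\end{enumerate}

\subsection{Related work}
The curve classes with $\beta=0$ are studied for general surfaces in \cite{LiLi, Nes2}. Vanishing results for $p_g>0$ are due to Hu, Li and Qin \cite{HLQ}. The integrable hierarchy defined by double ramification integrals on an elliptic curve is computed in \cite{RSS}.

Step (b) adapts Givental's graph space argument \cite{Giv1} and the big $I$-functions of Ciocan-Fontanine and Kim \cite{CK1, CK2}. Vertices with descendents play a similar role in \cite{Ok}. The reduction of integrals over nested Hilbert schemes to Seiberg-Witten invariants in step (c) is a standard method in Vafa-Witten theory \cite{GT, Laa, AKL}. The residue formula in step (a) is an analogue of Frobenius' formula for the characters of a cycle in the symmetric group.

\subsection{Conventions}
Cohomology has rational coefficients, and curve classes are taken modulo torsion. Odd classes are multiplied by odd formal parameters, so that no signs appear. We identify a class with the operator of cup product by it. We write $\Res$ for the coefficient of $u^{-1}$ in the expansion at $u=0$, and $[w^0]$ for the constant term in $w$. A prime denotes $\partial_u$ and a dot denotes $w \partial_w$. A formal series is \emph{polynomial in $z$} if each of its coefficients is.

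\subsection{Plan of the paper}
Section~\ref{sec:formulas} states the formulas. Steps (a), (b) and (c) occupy Sections~\ref{sec:Nak}, \ref{sec:quasimaps} and \ref{sec:vertex}. Section~\ref{sec:computations} contains step (d) and the proofs of the main theorems.

\section{Main formulas} \label{sec:formulas}
\subsection{Elliptic surfaces}
Let $m_i$ be the multiplicities of the multiple fibers of $\pi$, and let $\iota : E \hookrightarrow S$ be a smooth fiber. In rational cohomology,
\[ K_S = \kappa f, \qquad \kappa = 2g(\Sigma) - 2 + \chi(\CO_S) + \sum_i \left( 1 - \frac{1}{m_i} \right). \]
Define numbers $c_d$, indexed by positive rational $d$, by
\begin{equation} \label{SW}
\SW(q) = (1-q)^{2g(\Sigma)-2+\chi(\CO_S)} \prod_i \frac{1-q}{1-q^{1/m_i}} = \exp\Big( \sum_{d>0} c_d q^d \Big).
\end{equation}

\begin{example}
Without multiple fibers, $c_d = -\kappa/d$ for integral $d$, and $c_d=0$ otherwise. For an Enriques surface $\kappa=0$, and $c_d = 1/d$ for $d \in \frac12 + \BZ$, while $c_d=0$ otherwise.
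\end{example}

\subsection{Cohomology}
We use the Nakajima operators $\Fq_m(\alpha)$ on $\bigoplus_n H^{\ast}(S^{[n]})$ with the signs of \cite{Lehn, OP}. Let $p_-, p_S, p_+$ be the projections of the punctual correspondence $S^{[n,n+m]}$ to $S^{[n]}$, $S$, $S^{[n+m]}$. For $m>0$,
\[ \Fq_m(\alpha) = p_{+\ast}( p_S^{\ast}\alpha \cdot p_-^{\ast}(-)), \qquad \Fq_{-m}(\alpha) = (-1)^m p_{-\ast}( p_S^{\ast}\alpha \cdot p_+^{\ast}(-)). \]
Then $[\Fq_m(\alpha), \Fq_l(\alpha')] = m \delta_{m+l,0} \int_S \alpha \alpha'$.

Let $\CZ \subset S^{[n]} \times S$ be the universal subscheme and $\CI$ its ideal sheaf. Put
\[ \ch_j(\alpha) = \int_S \alpha \, \ch_j(\CO_{\CZ}) \in H^{\ast}(S^{[n]}), \qquad D(\alpha) = \ch_2(\alpha), \qquad \delta = c_1(\CO_S^{[n]}). \]
Let $t_1, t_2, \ldots$ be general elements of $H^{\ast}(S)$, whose coordinates $t$ are formal variables. We set
\[ T(u) = \sum_{j \geq 1} t_j \frac{u^j}{j!}, \qquad \G(T) = \sum_{j \geq 1} \ch_{j+1}(t_j). \]

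\subsection{Gromov-Witten invariants} \label{subsec:GW}
A curve in $S^{[n]}$ has class $\beta+kA$ if $\delta$ has degree $k$ on it and $D(\alpha)$ has degree $\alpha \cdot \beta$ for all $\alpha \in H^2(S)$. We allow descendents in \eqref{series} and omit unstable terms. For a formal class $\tau \in H^{\ast}(S^{[n]})$, the fundamental solution $L_{\tau}$ of the quantum differential equation is defined by
\begin{equation} \label{L}
(L_{\tau} \lambda, \mu) = (\lambda, \mu) + \sum_{N \geq 0} \frac{1}{N!} \Big\langle \lambda, \frac{\mu}{z-\psi}, \underbrace{\tau, \ldots, \tau}_{N} \Big\rangle,
\end{equation}
where $(-,-)$ is the Poincar\'e pairing. By the string equation, $L_{\tau} 1 = 1 + \tau/z + O(z^{-2})$. Define the operator $\QHilb(T)$ by
\[ \sum_{N \geq 0} \frac{1}{N!} \big\langle \lambda, \mu, \underbrace{\G(T), \ldots, \G(T)}_{N} \big\rangle = \big( \G(T) \lambda + \QHilb(T) \lambda, \mu \big). \]
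It collects the contributions of the non-zero curve classes.

\subsection{Operators on a fiber}
Since $\iota^{\ast} \iota_{\ast} = 0$, the operators $\Fq_m(\iota_{\ast} \eta)$, for $m \neq 0$ and $\eta \in H^{\ast}(E)$, generate a supercommutative algebra $\CA$. Define the even element $\bq_m \in H^{\ast}(E) \otimes \CA$ by $\int_E \eta \, \bq_m = \Fq_m(\iota_{\ast} \eta)$, and let
\[ \phi(w) = - \sum_{m \neq 0} \frac{\bq_m}{m} w^{-m}, \qquad U(w) = \dot{\phi}(w), \qquad
\CD(u_1,u_2) = \frac{T(u_1) - T(u_2)}{u_1 - u_2} \Big|_E . \]
For a variable $P$, let $\Phi(w)$ be the critical value of
\begin{equation} \label{action}
\phi(P e^{\xi_1} w) - \phi(e^{-\xi_2} w) - u_1 \xi_1 - u_2 \xi_2 + \CD(u_1,u_2)
\end{equation}
with respect to $u_1, u_2, \xi_1, \xi_2$. The critical point is given by
\begin{equation} \label{crit}
u_1 = U(P e^{\xi_1} w), \qquad u_2 = U(e^{-\xi_2} w), \qquad \xi_i = \partial_{u_i} \CD(u_1,u_2).
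\end{equation}
These equations have a unique solution in power series in $t$, and
\begin{equation} \label{first order}
\Phi(w) = \phi(Pw) - \phi(w) + \CD\big( U(Pw), U(w) \big) + O(t^2).
\end{equation}

Write $\Phi_i$ for the component of $\Phi$ in $H^i(E)$. We define
\begin{gather*}
\Omega_d(w) = \Big( \ddot{\Phi}_0 - \frac{d}{2} \int_E \dot{\Phi}_1^2 \Big) \exp\Big( d \int_E \Phi \Big), \\
\omega_d(P,T) = [w^0]\, \Omega_d(w), \qquad
\Lambda_d(P,v,T) = [w^0]\, \frac{\Omega_d(w)}{v - \dot{\Phi}_0(w)},
\end{gather*}
where the fraction is expanded in $1/v$. Both $\omega_d$ and $\Lambda_d$ are sums of monomials in Nakajima operators whose indices add up to zero. Only finitely many such monomials act non-trivially on $H^{\ast}(S^{[n]})$. So each coefficient in $t$ is an operator on $H^{\ast}(S^{[n]})$ which is polynomial in $d$, $P^{\pm 1}$ and $1/v$. The exponents of $P$ lie between $-n$ and $n$.

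For an expression $F_d$ depending on $d$ and $P$, let $F^{+}$ be the sum of the terms of $\partial_d F_d|_{d=0}$ with a positive power of $P$. Set
\begin{align*}
\Q(T) & = \sum_{k \geq 1} \frac{1}{k} \Big( \sum_{d>0} c_d q^{kd}\, \omega_d(p^k, kT) - \kappa\, \omega^{+}(p^k, kT) \Big), \\
\Lambda(T) & = \sum_{k \geq 1} \Big( \sum_{d>0} c_d q^{kd} \Lambda_d(p^k, kz, kT) - \kappa\, \Lambda^{+}(p^k, kz, kT) \Big) = \frac{\Q(T)}{z} + O(z^{-2}).
\end{align*}
Finally, let $\theta(T) = \Q(T) 1$ be the image of the unit class of $S^{[n]}$.

\subsection{Main results}
\begin{thm} \label{thm:main}
For every elliptic surface $S$ and every $n \geq 1$,
\[ \QHilb(T) = \Q(T) - \theta(T). \]
\end{thm}

This is the coefficient of $1/z$ in the following formula.

\begin{thm} \label{thm:QDE}
For every elliptic surface $S$ and every $n \geq 1$,
\[ L_{\G(T)} = e^{(\G(T) - \theta(T))/z} \, e^{\Lambda(T)}. \]
If $p_g(S)>0$, the same formula holds when \eqref{L} is summed over all curve classes.
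\end{thm}

By \eqref{first order}, the part of Theorem~\ref{thm:main} linear in $t$ reads as follows.

\begin{cor} \label{cor:mult}
Let $\alpha \in H^{\ast}(S)$ and $j \geq 1$. Put
\begin{gather*}
\Phi = \phi(Pw) - \phi(w), \qquad \CD = \frac{\alpha|_E}{j!} \sum_{a+b=j-1} U(Pw)^a U(w)^b, \\
B_d(P) = [w^0] \left( \ddot{\CD}_0 - d \int_E \dot{\Phi}_1 \dot{\CD}_1 + d \Big( \ddot{\Phi}_0 - \frac{d}{2} \int_E \dot{\Phi}_1^2 \Big) \int_E \CD \right) e^{d \int_E \Phi},
\end{gather*}
and $B = \sum_{k \geq 1} \big( \sum_d c_d q^{kd} B_d(p^k) - \kappa B^{+}(p^k) \big)$. Then for all $\lambda \in H^{\ast}(S^{[n]})$,
\[ \ch_{j+1}(\alpha) \ast_{\pi} \lambda = \ch_{j+1}(\alpha) \cup \lambda + B \lambda - (B 1) \cup \lambda. \]
\end{cor}

\begin{rmk}
At $T=0$, after rescaling $w$, we have $\Phi = \sum_m \frac{1}{m}(P^{m/2} - P^{-m/2}) \bq_m w^{-m}$. Hence $\omega_d(P,0)$ is the operator $\omega_{df}(P)$ of \cite{OP}. Moreover
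\[ \omega^{+}(P,0) = \sum_{m>0} P^m \Fq_m \Fq_{-m}(\Delta_{\ast} f), \qquad \omega_d(P,0) 1 = d (1-P)(1-P^{-1}) D(f). \]
Theorem~\ref{thm:main} becomes
\[ \QHilb(0) = \sum_{m>0} \ln\Big( \frac{1-p^m}{1-p} \Big) \Fq_m \Fq_{-m}(\Delta_{\ast} K_S)
+ \sum_{k,d} c_d \frac{q^{kd}}{k} \Big[ \omega_{df}(p^k) + (p^{k/2} - p^{-k/2})^2 D(df) \Big]. \]
For a surface with a section this is \cite[Thm.~2.3]{OP}, which we do not use in the proof.
\end{rmk}

\section{Nakajima operators along a fiber} \label{sec:Nak}
\subsection{Tautological classes}
Let $\BD$ be the free supercommutative algebra on symbols $\ch_j(\alpha)$, $j \geq 2$, which are linear in $\alpha$. Let $\BD_E \subset \BD$ be the subalgebra generated by the $\ch_j(\iota_{\ast} \eta)$. A $K$-theory class $\CE$ on a product $M \times S$ specializes $\sigma \in \BD$ to a class $\sigma(\CE) \in H^{\ast}(M)$ by the rule $\ch_j(\alpha) \mapsto - \int_S \alpha \, \ch_j(\CE)$. We write $\sigma$ also for $\sigma(\CI) \in \prod_n H^{\ast}(S^{[n]})$. The map $\BD \to H^{\ast}(S^{[n]})$ is surjective \cite{LQW}.

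We write $e^u$ for a formal line bundle with first Chern class $u$. For a point $x$ varying in $S$ or in $E$, let $\CO_x$ be the corresponding family of skyscraper sheaves on $S$, and let $\Delta_x$ be the class of its support. The bundle $T_S|_E$ has trivial Chern classes and $\iota^{\ast} \iota_{\ast} = 0$. So for $x, x'$ varying in $E$, equal or independent,
\begin{equation} \label{vanishing}
\ch(\CO_x) = \Delta_x, \qquad f \cdot \Delta_x = 0, \qquad \Delta_x \cdot \Delta_{x'} = 0.
\end{equation}

Consider the Laurent polynomial
\[ Y(u) = \sum_{j \geq 0} (-1)^j c_j(\CI) u^{1-j} = u \exp\Big( \sum_{j \geq 2} (j-1)! \, \ch_j(\CO_{\CZ}) u^{-j} \Big) \]
with coefficients in $H^{\ast}(S^{[n]} \times S)$. On $S^{[n]} \times E$ we set
\begin{equation} \label{g and w}
g(u) = - \sum_{j \geq 0} j! \, \ch_{j+2}(\CO_{\CZ}) u^{-j-1} - T(u), \qquad
w(u) = -u e^{g'(u)} = - Y(u) e^{-T'(u)}.
\end{equation}

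\subsection{The residue formula}
\begin{prop} \label{prop:residue}
For $m \neq 0$, $\eta \in H^{\ast}(E)$ and $\sigma \in \BD$,
\[ \Fq_m(\iota_{\ast} \eta) \, \sigma = - \frac{1}{m} \int_{x \in E} \eta \, \Res \big( (-Y(u))^m \, \sigma(\CI + m e^u \CO_x) \big). \]
Equivalently, $\bq_m \, e^{\G(T)} = -\frac{1}{m} \Res ( w(u)^m ) \, e^{\G(T)}$.
\end{prop}

\begin{proof}
The two forms are equivalent because the substitution changes $\G(T)$ by $-m T'(u)$, and the coefficients of $e^{\G(T)}$ span $\BD$.

On $S^{[n,n+1]}$ let $\ell = p_+^{\ast} \delta - p_-^{\ast} \delta$. The two universal ideal sheaves differ by $e^{\ell} \CO_x$. By \cite{EGL, MN},
\[ (p_- \times p_S)_{\ast} \ell^j = (-1)^j c_j(-\CI), \qquad (p_+ \times p_S)_{\ast} \ell^j = (-1)^j c_{j+2}(\CI \otimes \omega_S^{-1}). \]
For $\varepsilon = \pm 1$, define $\Fq^{(j)}_{\varepsilon}$ by inserting $\ell^j$ in the definition of $\Fq_{\varepsilon}$. With $Y_{-1}(u) = Y(u)$ and $Y_1(u) = Y(u+K_S)$ we get
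\begin{equation} \label{q1}
\Fq^{(j)}_{\varepsilon}(\alpha) \, \sigma = - \varepsilon \int_{x \in S} \alpha \, \Res \big( u^j (-Y_{\varepsilon}(u))^{\varepsilon} \, \sigma(\CI + \varepsilon e^u \CO_x) \big).
\end{equation}
This proves the cases $m = \pm 1$.

Assume the claim for $m$, and let $\varepsilon$ be the sign of $m$. Lehn's relation \cite{Lehn} says
\[ [\Fq^{(1)}_{\varepsilon}(1), \Fq_m(\alpha)] = -m \, \Fq_{m+\varepsilon}(\alpha). \]
Apply the left side to $e^{\G(T)}$ with $\alpha = \iota_{\ast} \eta$. Use the variables $u$ and $x \in E$ for $\Fq_m$, and $y$ and $x' \in S$ for $\Fq_{\varepsilon}^{(1)}$. Let $\Delta$ be the class of the diagonal in $E \times S$, so $\Delta^2 = K_S \Delta = 0$. Adding $\varepsilon e^{y} \CO_{x'}$ to $\CI$ multiplies $Y(u)$ at $x$ by $1 - \varepsilon \Delta/(u-y)^2$, expanded in $y/u$. Adding $m e^u \CO_x$ multiplies $Y_{\varepsilon}(y)$ at $x'$ by $1 - m \Delta/(u-y)^2$, expanded in $u/y$.

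Hence the two compositions are double residues of the same expression, and differ only in the expansion of the factor $1 - \varepsilon m \Delta/(u-y)^2$. Their difference is a residue at $u=y$, supported on $x=x'$. It equals $e^{\G(T)}$ times
\[ - \int_E \eta \, \Res \big( u \, w^{\varepsilon} (w^m)' \big) = \frac{m}{m+\varepsilon} \int_E \eta \, \Res ( w^{m+\varepsilon} ). \]
This is the claim for $m+\varepsilon$.
\end{proof}

For $B \in \CA$, let $B^{\ev} \in \BD_E[[t]]$ be the result of substituting $-\frac{1}{m} \Res(w(u)^m)$ for $\bq_m$.

\begin{cor} \label{cor:ev}
\begin{enumerate}
\item[(a)] For $B \in \CA$ and $\xi \in \BD_E$ we have $B( \xi e^{\G(T)} ) = B^{\ev} \xi e^{\G(T)}$. In particular, $B1$ comes from $\BD_E$.
\item[(b)] $U^{\ev}(w)$ is the inverse function of $w(u)$.
\item[(c)] For $m>0$, the image of $\Fq_m(\iota_{\ast} \eta)$ in $H^{\ast}(S^{[n]})$ lies in the ideal $J$ generated by all $\ch_j(\iota_{\ast} \eta')$.
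\end{enumerate}
\end{cor}
\begin{proof}
The substitution in Proposition~\ref{prop:residue} fixes $\BD_E$, because $\iota^{\ast} \iota_{\ast} = 0$. Applying the proposition repeatedly gives (a).

Modulo $t$ and nilpotent classes we have $w(u) = -u$. So $w(u)$ is an invertible change of variable on $H^{\ast}(S^{[n]} \times E)[u^{\pm 1}][[t]]$. The coefficient of $w^{-m}$ in its inverse is $\Res(u w^{m-1} w')$. This equals $-\frac1m \Res(w^m)$ for $m \neq 0$, and $\Res(1 + u g'') = 0$ for $m=0$. This is (b).

Modulo $J$ the series $w(u)$ has no negative powers of $u$. This gives (c).
\end{proof}

\section{Quasimaps and descendents} \label{sec:quasimaps}
\subsection{Nesterov's wall-crossing}
Let $X = S^{[n]}$ and let $C$ be a marked prestable curve of genus $0$. A \emph{quasimap} from $C$ to $X$ is a one-dimensional subscheme $Z \subset S \times C$ which is finite and flat of degree $n$ over $C$ away from finitely many smooth unmarked points, called base points. Its class is $\bd = \beta + kA$, where $\beta$ is the image of $[Z]$ in $S$ and $k = \chi(\CO_Z) - n$. It is \emph{stable} if every component of $C$ has at least two special points, and at least three if its class is zero. Let $Q_N(\bd)$ be the moduli stack of stable quasimaps with $N$ markings.

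We write $y^{\bd} = q^{\beta} (-p)^k$. We work over the Novikov ring of quasimap classes, with formal variables adjoined, and denote its maximal ideal by $\Fm$. Since $f$ is nef, discarding the non-vertical classes is a ring homomorphism. From now on we discard them if $p_g(S)=0$ and keep them if $p_g(S)>0$.

\begin{thm}[{Nesterov \cite[Sec.~1.2]{Nes1}}] \label{thm:Nesterov}
The stack $Q_N(\bd)$ is proper and Deligne-Mumford. The traceless deformation theory of the ideal sheaf of $Z$ gives it a perfect obstruction theory. There is a series $\mu(z)$ with values in $H^{\ast}(X)[z]$ and coefficients in $\Fm$ such that, for $N \geq 2$, the quasimap invariants satisfy
\[ \langle \lambda_1 \psi^{k_1}, \ldots, \lambda_N \psi^{k_N} \rangle^{Q}
= \sum_{r \geq 0} \frac{1}{r!} \big\langle \lambda_1 \psi^{k_1}, \ldots, \lambda_N \psi^{k_N}, \underbrace{\mu(-\psi), \ldots, \mu(-\psi)}_{r} \big\rangle. \]
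\end{thm}

The standing assumption $h^1(S)=0$ in \cite{Nes1} serves to exclude classes in $H^{\mathrm{odd}}(S) \otimes H^{\mathrm{odd}}(C)$ when the degree is defined, see \cite[Sec.~1.6]{Nes1}. In genus $0$ there are no such classes. As in \cite[Thm.~5.1]{OP}, we apply the wall-crossing to arbitrary $S$, with sheaves of trivial determinant.

\subsection{The vertex}
Let $\BC^{\ast}$ act on $\p^1$ with tangent weight $z$ at $0$. The quasimaps from $\p^1$ of class $\bd$ with no base point at $\infty$ form an open subscheme of a Hilbert scheme of $S \times \p^1$. Its fixed locus $F_{\bd}$ is proper. Let $\ev : F_{\bd} \to X$ be evaluation at $\infty$, and let $\CE$ be the restriction of the universal ideal sheaf to $S \times \{0\}$. The \emph{vertex} with descendent $\sigma \in \BD$ is
\[ \V(\sigma) = \sum_{\bd} y^{\bd} \, \ev_{\ast} \left( \frac{\sigma(\CE) \cap [F_{\bd}]^{\vir}}{e(N^{\vir})} \right). \]
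The term $\bd=0$ is the class $\sigma \in H^{\ast}(X)$.

\begin{prop} \label{prop:polynomial}
Let $\sigma$ be an even element of $\BD$ with coefficients in $\Fm$. There is a class $\tau$ with coefficients in $\Fm$ such that $L_{\tau}^{-1} \V(\sigma' e^{\sigma/z})$ is polynomial in $z$ for all $\sigma' \in \BD$.
\end{prop}

\begin{proof}
Let $G_N(\bd)$ be the graph space. It parametrizes $N$-marked quasimaps together with a degree one map $C \to \p^1$, with stability imposed only on the contracted components.

Fix three points of $\p^1$. The locus over which they carry no marking, node or base point is open both in $G_N(\bd)$ and in $Q_{N+3}(\bd)$. Any two points of $G_N(\bd)$ lie in one such chart. Given a family over a punctured disc, choose the three points generically; then its limit in $Q_{N+3}(\bd)$ lies in the chart. So $G_N(\bd)$ is a proper Deligne-Mumford stack with a perfect obstruction theory, as in \cite{CK1}.

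The universal ideal sheaf specializes $\sigma$ to a class on the universal curve. Let $\int_C \sigma$ be its pushforward to the moduli space. For a formal class $a \in H^{\ast}(X)$ define
\[ \CJ(\sigma,a;z) = \V(e^{\sigma/z}) + \frac{e^{\sigma/z}}{z} \left( a + \sum_{N \geq 1, \, \bd} \frac{y^{\bd}}{N!} \, \ev_{0 \ast} \Big( \frac{e^{\int_C \sigma} \prod_{i=1}^{N} \ev_i^{\ast} a}{z - \psi_0} \cap [Q_{N+1}(\bd)]^{\vir} \Big) \right). \]
Over $0 \in \p^1$, a $\BC^{\ast}$-fixed point of the graph space has no special point, or a marking, or a node to which a stable quasimap is attached. These cases give the three terms of $\CJ$. The same holds over $\infty$, with $-z$ in place of $z$. The parametrized component contributes $(\sigma|_0 - \sigma|_{\infty})/z$ to $\int_C \sigma$. Let $[0], [\infty]$ be the equivariant point classes of $\p^1$. Virtual localization gives
\begin{multline*}
\sum_{N, \bd} \frac{y^{\bd}}{N!} \int_{[G_N(\bd)]^{\vir}} e^{\int_C (\sigma + [0] \sigma')} \prod_{i=1}^{N} \ev_i^{\ast}\big( a + [0] a' + [\infty] a'' \big) \\
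= \big( \CJ(\sigma + z \sigma', a + z a'; z), \ \CJ(\sigma, a - z a''; -z) \big).
\end{multline*}
By properness the left side is polynomial in $z$.

Define the operator $\sL(z) = 1 + \sL_1/z + \cdots$ by $\sL(z) b = z \partial_b \CJ(\sigma,a;z)$, where $\partial_b$ differentiates $a$ in the direction $b$. The terms bilinear in $a', a''$ show that $\sL(-z)^{\ast} \sL(z)$ is polynomial, so it is the identity. The terms linear in $a''$ then show that
\begin{equation} \label{polynomiality}
\sL^{-1} \CJ(\sigma + z \sigma', a + z a'; z) \ \text{ is polynomial in } z.
\end{equation}
At $a=a'=0$, the part of \eqref{polynomiality} linear in $\sigma'$ is $\sL^{-1} \V(\sigma' e^{\sigma/z})$. It remains to prove that $\sL = L_{\tau}$ for $\tau = \sL_1 1$.

Suppose $\sigma=0$. By Theorem~\ref{thm:Nesterov}, $\sL$ is given by \eqref{L} with $\tau$ replaced by the descendent insertion $a + \mu(-\psi)$. A genus $0$ two-point function at a descendent insertion equals the one at some primary insertion \cite{DW, Giv2}. By the string equation this insertion is $\sL_1 1$.

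In general, replace $\sigma$ by $s \sigma$. Let $\partial$ be a vector field in $(s,a)$. By \eqref{polynomiality}, $A_{\partial} = \sL^{-1} z \partial \sL$ is polynomial in $z$, so $A_{\partial} = \partial \sL_1$. As these operators do not depend on $z$, the symmetry of the second derivatives of $\sL$ forces them to commute. Modulo $\Fm$ we have $\sL = e^{a/z}$, so $(s,\tau)$ is another system of coordinates. In these coordinates $A_{\partial_b} 1 = b$ and $A_{\partial_s} 1 = 0$. Thus $A_{\partial_s} b = A_{\partial_b} A_{\partial_s} 1 = 0$ for all $b$. So $\sL$ depends only on $\tau$, and the case $s=0$ shows $\sL = L_{\tau}$.
\end{proof}

\section{Elliptic surfaces: The vertex} \label{sec:vertex}
\subsection{Statement}
With $g(u)$ as in \eqref{g and w}, put
\[ h(u) = g(u-v) - g(u), \qquad R(u) = P \, \frac{w(u-v)}{w(u)} = P \, \frac{u-v}{u} \, e^{h'(u)}, \]
and
\begin{equation} \label{Gamma}
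\Gamma = \Res \left( \Big( \frac{1}{u} - \frac{1}{u-v} \Big) h + \frac{(h')^2}{2} + \sum_{l \neq 0} \frac{R^l}{l^2} \right),
\qquad \Theta_d(P,v,T) = \exp\Big( d \int_E \Gamma \Big).
\end{equation}
Each coefficient of $\Gamma$ in $t$ is a Laurent series in $P$ over $H^{\ast}(X \times E)[v^{\pm 1}]$. Indeed, $R^l$ has no pole at $u=0$ for $l \ll 0$.

\begin{prop} \label{prop:vertex}
We have
\[ \V(e^{\G(T)}) = e^{\G(T)} \exp \left( \sum_{k \geq 1} \Big( \sum_{d>0} c_d q^{kd} \, \Theta_d(p^k, kz, T) - \kappa \, \Theta^{+}(p^k, kz, T) \Big) \right). \]
\end{prop}

The second factor depends on $T$ only through $T|_E$. Hence $\V$ is $\BD_E$-linear.

\subsection{Nested Hilbert schemes}
A point of $F_{\bd}$ is a graded ideal on $S \times \BC$, that is, a chain of non-zero ideals
\[ I_0 \subset I_1 \subset \cdots \subset I_r = I_{r+1} = \cdots \subset \CO_S, \qquad I_r \in X. \]
Write $I_i = \CI_i(-D_{i+1} - \cdots - D_r)$, where $\CI_i \in S^{[n_i]}$ and $D_k$ lies in the Hilbert scheme $S_{\gamma_k}$ of effective divisors of class $\gamma_k$. Here $\CI_r = \CI$. Thus $F_{\bd}$ is a disjoint union of the nested Hilbert schemes of \cite{GSY, GT}. With $\CF_k = I_k/I_{k-1}$ we have
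\begin{equation} \label{E and degree}
\CE = \CI - \sum_k (1 - e^{-kz}) \CF_k, \qquad y^{\bd} = \prod_k \big( q^{\gamma_k} (-p)^{\chi(\CF_k)} \big)^k.
\end{equation}

Write $\chi(-,-)$ for the class of $R\mathrm{Hom}$ along $S$. By localization on $\p^1$, the virtual tangent bundle of the Hilbert scheme of $S \times \p^1$ restricts to
\begin{equation} \label{Tvir}
T_X + \frac{\chi(\CI,\CI) - \chi(\CE,\CE)}{1 - e^{-z}}.
\end{equation}
Its fixed part is
\[ \chi(\CO_S,\CO_S) - \sum_{i=0}^{r} \chi(I_i,I_i) + \sum_{k=1}^{r} \chi(I_{k-1},I_k), \]
which is the virtual tangent bundle used in \cite{GT}. A virtual class depends only on the scheme and on this $K$-theory class \cite{Sie}. We may therefore use the following three results.

\smallskip
(1) By \cite[Thm.~5]{GT} and its multi-step version there, the virtual class pushes forward to
\[ \prod_{k=1}^{r} c_{n_{k-1}+n_k}\Big( \chi(\CO_S, \CO(D_k)) - \chi(\CI_{k-1}, \CI_k(D_k)) \Big) \cap \prod_{i=0}^{r} [S^{[n_i]}] \times \prod_{k=1}^{r} [S_{\gamma_k}]^{\vir}. \]

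(2) The class $[S_{\gamma}]^{\vir}$ has dimension $\gamma(\gamma - K_S)/2$. If $\gamma \cdot f = 0$, the Hodge index theorem shows that this number is negative unless $\gamma = df$ with $d \in \BQ$, in which case it is zero. By \cite[Prop.~4.4]{FM} and \cite{DKO},
\[ \sum_{d \geq 0} \deg [S_{df}]^{\vir} q^d = \SW(q). \]
If $\gamma \cdot f > 0$, every line bundle of class $\gamma$ has $H^2=0$. For $p_g(S)>0$ this implies $[S_{\gamma}]^{\vir} = 0$, see \cite[Sec.~1]{GT}. So in all cases only $\gamma_k = d_k f$ contributes, and we may treat the divisors $D_k$ as fixed.

\smallskip
(3) By \cite[Thm.~1]{CO}, the $k$-th Chern class in (1), viewed as a correspondence from $S^{[n_{k-1}]}$ to $S^{[n_k]}$, is the corresponding component of the operator
\[ \exp\Big( \sum_{l>0} \frac{(-1)^{l-1}}{l} \Fq_l(\gamma_k) \Big) \exp\Big( \sum_{l>0} \frac{(-1)^l}{l} \Fq_{-l}(\gamma_k - K_S) \Big). \]

\subsection{Proof of Proposition~\ref{prop:vertex}}
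Put $d_{k,l} = d_k - \kappa$ for $l>0$ and $d_{k,l} = d_k$ for $l<0$. The operators $\Fq_l(f)$ commute. By Proposition~\ref{prop:residue}, the operator in (3) is the exponential of
\begin{equation} \label{one step}
\sigma \mapsto \sum_{l \neq 0} \frac{d_{k,l}}{l^2} \int_{x \in E} \Res \big( Y(u)^{-l} \, \sigma(\CI - l e^u \CO_x) \big).
\end{equation}

By Grothendieck-Riemann-Roch, each coefficient of the integrand $e^{\G(T)}(\CE)/e(N^{\vir})$ in $t$ and $1/z$ is a polynomial in the K\"unneth components of the $\ch(\CI_i)$. We use \eqref{one step} to integrate out $\CI_0, \CI_1, \ldots, \CI_{r-1}$ in turn. The result is a sum over finite unordered collections of pairs $(k_a,l_a)$, with the symmetry factors of an exponential. Each pair comes with the weight $d_{k_a,l_a} l_a^{-2} Y(u_a)^{-l_a}$, a residue in $u_a$, and an integral over $x_a \in E$. By \eqref{vanishing}, later substitutions do not change these weights. In the integrand we have to substitute
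\begin{equation} \label{Fk}
\ch(\CF_k) = d_k f \, \ch(\CI) + \sum_{k_a = k} l_a e^{u_a} \Delta_{x_a}.
\end{equation}

By \eqref{vanishing} and $f^2=0$, any product of two terms on the right side of \eqref{Fk} vanishes, and so does their product with $K_S$. On Chern characters we therefore have $\chi(\CF_k,\CF_{k'}) = 0$, and $\chi(\CF_k,\CI)$ is dual to $W_k = \chi(\CI,\CF_k)$. So \eqref{Tvir} gives
\[ N^{\vir} = \sum_k \Big( \sum_{j=1}^{k-1} e^{-jz} W_k - \sum_{j=1}^{k} e^{jz} W_k^{\vee} \Big),
\qquad
\frac{1}{e(N^{\vir})} = \prod_k (-1)^{k \chi(\CF_k)} e( e^{-kz} W_k ). \]
We used that $W_k$ has rank $\chi(\CF_k) = \sum_{k_a=k} l_a$. The sign cancels the one in \eqref{E and degree}. The integrand is now a product over the summands of \eqref{Fk}. We compute the factors, writing $P = p^k$ and $v = kz$.

A summand $l e^u \Delta_x$ contributes $P^l$ from the degree, $Y(u-v)^l$ from the Euler class, and $e^{l T'(u) - l T'(u-v)}$ from the insertion. Together with $Y(u)^{-l}$ this is $R(u)^l$.

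For the summand $d_k f \, \ch(\CI)$, let $\nu$ be the linear functional on power series in a variable $c$ given by $\nu(c^j) = j! \, \ch_{j+2}(\CO_{\CZ})$. Then $\ch(\CI) = 1 - \nu(e^c)$. For a class $W$ of rank zero, $\log e(e^{-v} W) = \sum_{i \geq 1} \ch_i(W) \log^{(i)}(-v)$. Hence the Euler class and the insertion contribute the exponential of $d_k \int_E$ of
\begin{equation} \label{diagonal}
\nu\Big( \frac{1}{v-c} + \frac{1}{v+c} \Big) + (\nu \otimes \nu) \Big( \frac{2}{(c - \tilde{c} - v)^3} \Big) - T(-v) - \nu\big( T''(c) - T''(c-v) \big).
\end{equation}
The polar and regular parts of $h$ at $u=0$ are
\[ h_- = \nu\Big( \frac{1}{u-c} \Big), \qquad h_+ = T(u) - T(u-v) - \nu\Big( \frac{1}{u-v-c} \Big). \]
So the first two terms of $\Gamma$ add up to $h_+(0) + \nu(\frac{1}{v-c}) - \nu(h_+''(c))$, which is \eqref{diagonal}.

Summing over the collections of pairs, the index $k$ contributes $\Theta_{d_k} e^{-\kappa \Theta^{+}}$. It remains to sum over $d_k$ with the weight $\deg [S_{d_k f}]^{\vir} q^{k d_k}$. Since $q^d \mapsto q^{kd} \Theta_d$ is a ring homomorphism, \eqref{SW} gives the result. \qed

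\section{Elliptic surfaces: Computations} \label{sec:computations}
\subsection{Lagrange inversion}
Let $\widetilde{T}$ be a second copy of $T$, with independent variables $\tilde{t}$. Let $\tilde{g}$ and $\tilde{w}$ be defined by \eqref{g and w} for $\widetilde{T}$. In this subsection and the next, the superscript $\ev$ refers to $\tilde{w}$, and we drop it from $\phi, U, \Phi, \Omega_d$. The polynomial $\CD$ is still formed from $T$.

Modulo $t$, $\tilde{t}$ and nilpotent classes we have $U(w) = -w$ and $\Phi(w) = (1-P)w$. So $\Phi(w) - v \log(w/w_0)$ has a unique critical point deforming
\[ w_0 = \frac{v}{1-P}. \]
Rational functions of $P$ are expanded at $P=0$.

\begin{lemma} \label{lemma:Lagrange}
Let $\Gamma$ be given by \eqref{Gamma} for the insertion $\widetilde{T} + T/v$. Then $\Gamma$ differs from the critical value of $\Phi(w) - v \log(w/w_0)$ by a scalar.
\end{lemma}
\begin{proof}
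For this insertion,
\[ h(u) = \tilde{g}(u-v) - \tilde{g}(u) + \CD(u,u-v). \]
Multiply $\tilde{g}$ and $T$ by a parameter $s$. The proof of Corollary~\ref{cor:ev}(b) still shows that $U$ is inverse to $\tilde{w}$. At $s=0$ both sides are scalars, so it suffices to compare their derivatives in $s$.

Integration by parts in \eqref{Gamma} gives
\[ \partial_s \Gamma = - \sum_{l \in \BZ} \Res \big( \partial_s h \cdot R^{l-1} R' \big). \]
The function $\zeta = P/R$ is a formal coordinate on the punctured neighbourhood of $u=0$, and it does not depend on $P$. The $l$-th summand, with its sign, is $P^l$ times the coefficient of $\zeta^l$ in $\partial_s h$. Hence
\[ \partial_s \Gamma = (\partial_s h)(u_{\ast}), \]
where $u_{\ast}$ is the solution of $R(u) = 1$ deforming $-P w_0$.

On the other side, differentiate $\log(-w) = \log U + \tilde{g}'(U)$ in $s$ at fixed $w$. This gives $\partial_s U = - \dot{U} \cdot (\partial_s \tilde{g})'(U)$. So $\partial_s \phi(w) + (\partial_s \tilde{g})(U(w))$ is independent of $w$. The critical value in question is that of \eqref{action} minus $v \log(w/w_0)$ with respect to all five variables. Its derivative in $s$ is therefore
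\[ - (\partial_s \tilde{g})(u_1) + (\partial_s \tilde{g})(u_2) + (\partial_s \CD)(u_1,u_2), \]
where $u_1, u_2$ satisfy \eqref{crit} and $u_1 - u_2 = v$. This expression is $(\partial_s h)(u_1)$. Finally, \eqref{crit} gives
\[ \frac{\tilde{w}(u_1)}{\tilde{w}(u_2)} = P e^{\xi_1 + \xi_2} = P \exp\Big( \frac{T'(u_1) - T'(u_2)}{v} \Big). \]
This says $R(u_1) = 1$, so $u_1 = u_{\ast}$.
\end{proof}

\subsection{The factorization}
\begin{lemma} \label{lemma:split}
The difference $\Theta_d(P,v,\widetilde{T} + T/v) - \Lambda_d(P,v,T)^{\ev}$ is polynomial in $v$.
\end{lemma}
\begin{proof}
Let $w_{\ast}$ be the solution of $\dot{\Phi}_0(w) = v$ deforming $w_0$. We expand the critical value in Lemma~\ref{lemma:Lagrange} around $w_{\ast}$ according to the degree in $H^{\ast}(E)$. The integral over $E$ kills scalars, so
\[ \int_E \Gamma = \int_E \Phi(w_{\ast}) - \frac{\int_E \dot{\Phi}_1(w_{\ast})^2}{2 \ddot{\Phi}_0(w_{\ast})}. \]
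The numerator of the last term is a product of two odd elements, so its square is zero. Therefore
\[ \Theta_d = \frac{\Omega_d(w_{\ast})}{\ddot{\Phi}_0(w_{\ast})} = \Res_{w = w_{\ast}} \frac{\Omega_d(w)}{\dot{\Phi}_0(w) - v} \frac{dw}{w}. \]

Expand this differential in $t$, $\tilde{t}$ and the nilpotent classes. Each coefficient is a Laurent polynomial in $w$, with coefficients polynomial in $v$, divided by a power of $(1-P)w - v$. The residue at $w_{\ast}$ becomes the residue at $w_0$. It equals minus the sum of the residues at $0$ and $\infty$. At $w=0$ the denominators are expanded in $w/v$, and the residue is $-\Lambda_d^{\ev}$. At $w=\infty$ they are expanded in $v/w$, and the residue is polynomial in $v$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:QDE}]
Apply Proposition~\ref{prop:vertex} to $\widetilde{T} + T/z$. For $v = kz$ we have $T/z = kT/v$. By Lemma~\ref{lemma:split}, the exponent in the proposition is $\Lambda(T)^{\ev} + \Pi$, where $\Pi$ is polynomial in $z$ and has coefficients coming from $\BD_E$.

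Let $\theta$ be an even element of $\BD_E$ with coefficients in $\Fm$, and put $\sigma = \G(T) - \theta$. Corollary~\ref{cor:ev}(a) and the $\BD_E$-linearity of $\V$ give
\[ \V\big( e^{\G(\widetilde{T})} e^{\sigma/z} \big) = M \big( e^{\Pi} e^{\G(\widetilde{T})} \big), \qquad M = e^{\sigma/z} e^{\Lambda(T)}. \]
Taking coefficients in $\tilde{t}$, we see that $M^{-1} \V(\sigma' e^{\sigma/z})$ is polynomial in $z$ for all $\sigma' \in \BD$. By Proposition~\ref{prop:polynomial} the same holds with some $L_{\tau}$ in place of $M$.

Let $\sigma'$ run through lifts of a basis of $H^{\ast}(X)$. We obtain two matrices which are polynomial in $z$ and reduce to the identity in curve class zero. Their inverses are then polynomial as well, so $M^{-1} L_{\tau}$ is polynomial. It is also of the form $1 + O(1/z)$. Hence $L_{\tau} = M$. Applying both sides to $1$ gives
\[ \tau = \G(T) - \theta + \Q(T) 1. \]
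The case $\theta=0$ shows that $\theta(T) = \Q(T)1$ has coefficients in $\Fm$. By Corollary~\ref{cor:ev}(a) we can now take for $\theta$ a lift of $\theta(T)$. Then $\tau = \G(T)$, which proves Theorem~\ref{thm:QDE}. Theorem~\ref{thm:main} is its coefficient of $1/z$.
\end{proof}

\subsection{Quasi-Jacobi forms} \label{subsec:Jacobi}
For $j \geq 1$ consider
\[ \A_j(p,q) = - \delta_{j,1} \frac{p}{1-p} - \sum_{k,b \geq 1} b^{j-1} \big( p^k + (-1)^j p^{-k} \big) q^{kb}. \]
Up to a rational additive constant, $\A_j$ is a meromorphic quasi-Jacobi form of weight $j$ and index $0$ with poles only at lattice points \cite{Zag, Lib}; see also \cite[Sec.~3]{OP}. Write $\A_j^{(r)} = (p \partial_p)^r \A_j$. Let $\CR_n$ be the $\BQ$-algebra generated by the quasi-modular forms in $q^{1/a}$ with rational coefficients and by the series
\[ \A_j^{(r)}(p^l, q^{1/a}), \qquad j \geq 1, \quad r \geq 0, \quad 1 \leq l \leq n, \]
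where $a$ is $1$ or one of the $m_i$. Its elements are quasi-Jacobi forms as in Theorem~\ref{thm:Jacobi}.

\begin{lemma} \label{lemma:R}
For $N \geq 1$, all series $\langle \lambda, \mu, \ch_{j_1}(\alpha_1), \ldots, \ch_{j_N}(\alpha_N) \rangle$ lie in $\CR_n$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that the part $\Q_N$ of $\Q(T)$ of degree $N$ in $t$ has entries in $\CR_n$. Write the degree $N$ part of $\omega_d$ as $\sum_{j,l} d^j P^l \omega_{j,l}$. We have $\omega_{0,l} = 0$, since $[w^0] \ddot{\Phi}_0 = 0$.

Exchanging $(u_1,\xi_1)$ with $(u_2,-\xi_2)$ in \eqref{action} shows that the substitution $(P,T) \mapsto (P^{-1},-T)$ sends $\Phi(w)$ to $-\Phi(w/P)$. The coefficient of $d^j$ in $\Omega_d$ is homogeneous of degree $j+1$ in $\Phi$. Hence
\[ \omega_{j,-l} = (-1)^{j+N-1} \omega_{j,l}. \]

By \eqref{SW} we have $\log \SW(q) = \sum_a e_a \log(1 - q^{1/a})$ for integers $e_a$ with $\sum_a e_a/a = \kappa$. Because of this last identity, the term $\omega^{+}$ supplies exactly the $q^0$-coefficients of the $\A_1^{(N-1)}$, and we find
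\[ \Q_N = \sum_a \sum_{j \geq 1} \frac{e_a}{a^j} \left( \sum_{l=1}^{n} \omega_{j,l} \, \A_j^{(N-1)}(p^l, q^{1/a}) - \omega_{j,0} \sum_{k,b \geq 1} k^{N-1} b^{j-1} q^{kb/a} \right). \]
If $\omega_{j,0} \neq 0$, then $N-j$ is odd. The last sum is then, up to a constant, an Eisenstein series of weight $|N-j|+1$ or a derivative of one.
\end{proof}

\begin{lemma} \label{lemma:generation}
The $\ast_{\pi}$-monomials in the classes $\ch_j(\alpha)$ span $H^{\ast}(X) \otimes \CR_n$ over $\CR_n$.
\end{lemma}
\begin{proof}
Let $H = H^{\ast}(X) \otimes \CR_n$, and let $M$ be the span of the monomials. By Lemma~\ref{lemma:R}, $M \subset H$. Every non-constant monomial in the operator $B$ of Corollary~\ref{cor:mult} contains a creation operator. By Corollary~\ref{cor:ev}(c), quantum and classical multiplication by $\ch_j(\alpha)$ therefore agree modulo $J$. Thus $H = M + JH$.

For the generators $\ch_j(\iota_{\ast} \eta)$ of $J$ we have $B=0$, so cup product with them preserves $M$. By iteration, $H = M + J^r H$ for all $r$. These generators have positive degree, so $J$ is nilpotent and $H=M$.
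\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ring} and \ref{thm:Jacobi}]
Call the classes $\ch_j(\alpha)$ generators. We show that all $N$-point series with $N \geq 3$ lie in $\CR_n$ and are determined by those of Lemma~\ref{lemma:R}. For $N=3$ this follows from the two lemmas and associativity.

For $N \geq 4$ we follow Kontsevich and Manin \cite{KM}. We use induction on $N$, and then on the number of insertions which are not generators. If there are at most two of these, Lemma~\ref{lemma:R} applies. Otherwise choose three of them. By Lemma~\ref{lemma:generation} we may assume that the first is a quantum monomial. If it is $1$, the series vanishes. If not, write the three insertions as $\gamma \ast_{\pi} a$, $b$, $c$ with $\gamma$ a generator. The WDVV equation gives
\[ \langle \gamma \ast_{\pi} a, b, c, \ldots \rangle \equiv \langle a, \gamma \ast_{\pi} b, c, \ldots \rangle + \langle \gamma, b, a \ast_{\pi} c, \ldots \rangle - \langle \gamma, a, b \ast_{\pi} c, \ldots \rangle \]
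modulo products of series with at least $4$ and fewer than $N$ insertions. The last two terms have one more generator. In the first term on the right, the monomial is shorter. This completes the induction.

If $p_g(S)>0$, we have kept all curve classes in the argument. Only powers of $q = q^f$ occur in $\CR_n$, so the invariants of non-vertical classes vanish. The series with $N<3$ follow from the divisor equation.
\end{proof}

\subsection{A basic check}
The commutativity of $\ast_{\pi}$ is not visible in Corollary~\ref{cor:mult}, so we can use it to test the corollary against \cite{OP}. Let $H^1(S)=0$ and $n=2$, and let $\alpha \in H^2(S)$ satisfy $\alpha \cdot f = 1$. Write $[m] = P^{m/2} - P^{-m/2}$, let $\pt$ be the point class, and omit the vacuum vector. For the class
\[ \ch_3(\alpha) = -\tfrac12 \Fq_2(\alpha) + \tfrac{\kappa}{2} D(\pt) \]
the corollary gives
\begin{align*}
B_d 1 & = \tfrac14 d^2 [2]^2 \Fq_2(f) + \tfrac14 d^3 [1]^2 [2] \, \Fq_1(f)^2 - d [2] \, \Fq_1(\pt) \Fq_1(1), \\
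B_d D(\alpha) & = d^2 \big( \tfrac32 [2]^2 - [1]^2 \big) \Fq_2(\pt) + d^3 [1]^2 [2] \, \Fq_1(\pt) \Fq_1(f) - d [2] \, \Fq_1(\pt) \Fq_1(\alpha).
\end{align*}
So, with $P=p^k$, the term of $\ch_3(\alpha) \ast_{\pi} D(\alpha)$ indexed by $(k,d)$ is $c_d q^{kd}$ times
\[ B_d D(\alpha) - (B_d 1) \cup D(\alpha) = d^2 \big( [2]^2 - [1]^2 \big) \Fq_2(\pt) + \tfrac12 d^3 [1]^2 [2] \, \Fq_1(\pt) \Fq_1(f). \]
This equals $d \big( \omega_{df}(P) + [1]^2 D(df) \big) \ch_3(\alpha)$. That is the corresponding term of $D(\alpha) \ast_{\pi} \ch_3(\alpha)$ in the divisor formula of \cite{OP}.

\end{document}
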